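\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The inductive construction of rigid tree honeycombs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bercovici and Li showed that every rigid tree honeycomb of weight at least
two arises from a rigid overlay of two smaller ones, and that such an
overlay yields a rigid tree honeycomb whenever its coefficients solve a
certain quadratic equation. We give a short proof of this result. The main
step is to prescribe the rays of the desired honeycomb and to take the
immersed forest whose rays are nearest to them. An elementary inequality
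forces the distance to be zero. The same argument produces the rigid tree
honeycombs obtained by splitting a ray, and compatibility with the relevant
puzzles follows from a summation over the edges of a tree.
\end{abstract}

\maketitle

\section{Introduction}

Rigid honeycombs go back to the work of Knutson, Tao, and Woodward
\cite{KTW} on the Horn inequalities. Each of them is a sum of extreme rigid
honeycombs \cite{bcdlt} and these, suitably normalized, are images of trees
\cite{blt}. Bercovici and Li \cite{BL} found out how these \emph{rigid tree
honeycombs} are generated from one another. Consider two of them, $\nu_1$
and $\nu_2$, such that $\Sigma_{\nu_2}(\nu_1)=0$ and
$\Sigma_{\nu_1}(\nu_2)=\sigma>0$, where $\Sigma$ is the bilinear form
recalled in (\ref{eq:sigma}). The result has two parts.
\begin{enumerate}
\item[(a)] Every rigid tree honeycomb of weight at least two has the exit
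pattern of $\nu_1+\sigma\nu_2$ or of $\sigma\nu_1+\nu_2$ for some such pair
\cite[Theorem 5.1]{BL}.
\item[(b)] Conversely, given such a pair and positive integers satisfying
$m_1^2+m_2^2-\sigma m_1m_2=1$, some rigid tree honeycomb has the exit
pattern of $m_1\nu_1+m_2\nu_2$ \cite[Theorems 4.11 and 6.2, Corollary
6.5]{BL}.
\end{enumerate}
We prove (a) and (b), including the assertions about puzzles that accompany
(b) in \cite{BL}, as well as the companion result \cite[Theorem 6.8]{BL} in
which one ray of a multiple of a rigid tree honeycomb is split in two. The
separate algorithm of \cite[Section 3]{BL} for testing a given pattern is
not discussed here.

In \cite{BL}, part (b) is proved by induction on the solutions of the
equation. The first step traces descendance paths through a puzzle and
examines a list of local configurations. The later steps inflate and
partially deflate a puzzle. They rely on a calculation of the honeycombs
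supported by puzzle edges, on the count of extreme summands in \cite{ab},
and on the factorization of Littlewood--Richardson coefficients
\cite{derksen,king}. None of these tools is needed below, and neither are
the criteria for rigidity in terms of evil loops, coherent immersions, or
overlays. All solutions of the equation are treated at once, by minimizing
a Euclidean distance. For (a) we keep the outline of \cite{BL}, but a count
of the facets of a cone replaces \cite{ab} and the decomposition of the
dual honeycomb. Apart from the standard constructions of the puzzle and the
hive of a honeycomb, we quote only the two properties listed in Proposition
\ref{prop:quoted}.

Several ingredients have earlier sources. Cutting and joining trees are the
elision of \cite{kt} and the trading construction of \cite[Section 3]{KTW}.
The latter is used there to show that regular facets of the Horn cone come
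from clockwise overlays, and that argument is the closest predecessor of our
Proposition \ref{prop:nearest}. Immersed forests are the acyclic frameworks
of \cite{mpw}. The results of Section \ref{sec:inflation} are essentially
due to \cite{blt}, as is the device of attaching an oriented edge to the
region on its right; we include short proofs. The use of a nearest point is
familiar from the theory of instability \cite{kempf}, and our direction of
deformation was suggested by the analogy with exceptional pairs of quiver
representations and their semi-invariants \cite{schofield,derksen}. No
result from these two theories is used.

Section \ref{sec:trees} fixes the notation and explains how trees are moved,
cut, and joined. In Section \ref{sec:inflation}, rigidity of a tree
honeycomb is deduced from a numerical condition. Part (a) is proved in
Section \ref{sec:degeneration}. Part (b) and its companion are proved in
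Section \ref{sec:regeneration}, which does not depend on Section
\ref{sec:degeneration}.

\section{Honeycombs and trees\label{sec:trees}}

Our conventions are those of \cite{BL}. The vectors $u_1,u_2,u_3$ have
length $1/\sqrt3$ and sum zero, and they are numbered counterclockwise.
Points of the plane are written as $x=x_1u_1+x_2u_2+x_3u_3$ with
$x_1+x_2+x_3=0$. Indices are read modulo $3$, and $w_j=u_{j-1}-u_{j+1}$. A
segment or ray parallel to $w_j$ has \emph{type} $j$. The coordinate $x_j$
is constant on it, and is smaller to the right of an observer who faces in
the direction $w_j$.

A \emph{honeycomb} is a finite sum of positive multiples of length measure
on segments and rays of the three types, such that at each point the unit
vectors along the adjacent edges, weighted by their multiplicities, have sum
zero. A \emph{branch point} is a point where at least three edges meet, and
$\mu(x)$ denotes the multiplicity of $\mu$ at any other point $x$. We only
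consider the cone $\M$ of honeycombs whose rays point in the directions
$w_1,w_2,w_3$. The multiplicity of the ray of $\mu$ in the line $x_j=c$ is
denoted $\mu^{(j)}(c)$. We call the three functions $\mu^{(j)}$ the
\emph{exit data} of $\mu$. Their nonzero values, listed for each $j$ in
order of increasing $c$ (that is, counterclockwise), form the \emph{exit
pattern}. The \emph{weight} $\omega(\mu)=\sum_c\mu^{(j)}(c)$ is independent
of $j$ and vanishes only for $\mu=0$. A honeycomb is \emph{rigid} if it is
determined by its exit data. Clearly, a summand of a rigid honeycomb is
rigid. The bilinear form
\begin{equation}\label{eq:sigma}
\Sigma_\nu(\mu)=\sum_{j=1}^3\sum_{c<c'}\mu^{(j)}(c)\nu^{(j)}(c')
-\omega(\mu)\omega(\nu)
\end{equation}
depends only on exit data, and
\begin{equation}\label{eq:square}
2\Sigma_\mu(\mu)=\omega(\mu)^2-\sum_{j,c}\mu^{(j)}(c)^2
\end{equation}
depends only on the exit pattern.

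Our \emph{trees} are finite, and each vertex is adjacent to three edges, one
of each type. Each vertex is either a source or a sink. A bounded edge $e$
runs from a source $e^-$ to a sink $e^+$. The remaining edges, called
\emph{ends}, have a source $e^-$ as their only vertex. The type of $e$ is
denoted $j(e)$. A \emph{placement} of a tree, or of a forest, is a map $f$
from its vertices to the plane such that
\[
f(e^+)-f(e^-)=\ell_ew_{j(e)},\qquad \ell_e\in\R,
\]
for every bounded edge $e$. An end $e$ is mapped to the ray from $f(e^-)$ in
the direction $w_{j(e)}$. If all $\ell_e\ge0$, the images of the edges add
up to a honeycomb in $\M$. If all $\ell_e>0$, the placement is an
\emph{immersion}. The honeycomb of an immersed tree is a \emph{tree
honeycomb}.

The first property below is the normalization of root edges (see
\cite[Section 3]{bcdlt} and \cite{blt}), and the second is part of
\cite[Theorem 4.2]{blt}.

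\begin{prop}\label{prop:quoted}
A rigid tree honeycomb $\nu$ has an edge of multiplicity $1$ and satisfies
$\Sigma_\nu(\nu)=-1$.
\end{prop}

Let $I$ be the set of ends of a forest. The \emph{exit vector} $c\in\R^I$ of
a placement lists the constant coordinates of the ends. We write
$c(S)=\sum_{i\in S}c_i$ for $S\subset I$, and $H=\{c\in\R^I:c(I)=0\}$.

\begin{lem}\label{lem:flow}
Passing to the exit vector is a linear bijection from the placements of a
tree onto $H$. If $e$ is a bounded edge of type $j-1$, and $S$ consists of
the ends reached from $e$ through its two neighbors of type $j$, then
$\ell_e=c(S)$.
\end{lem}

\begin{proof}
A placement amounts to a choice of a constant coordinate for every edge such
that the three numbers at each vertex have sum zero. In other words, it is a
flow along the oriented edges that is conserved at the vertices. On a tree,
such a flow is determined by the amounts leaving through the ends, and these
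are subject only to $c(I)=0$. Finally, $\ell_e=f(e^-)_j-f(e^+)_j$ is the net
flow away from $e$ through its two neighbors of type $j$.
\end{proof}

In particular, the exit vectors of the immersions of a tree form an open
subset of $H$. We use two operations that change the tree.

\emph{Cutting.} Suppose that all lengths in a placement are nonnegative and
$\ell_e=0$. Delete $e$ and its endpoints, and fuse each pair of neighbors of
$e$ of equal type into a single edge. The tree falls into two trees, while
the honeycomb and the exit vector are unchanged. After finitely many cuts we
have an immersed forest.

\emph{Joining.} Consider two immersed trees with sets of ends $S,S'$ and
joint exit vector $c$. Suppose that an edge of type $j$ of the first crosses
an edge of type $j+1$ of the second at a point interior to both. Reversing
a cut at this point produces one tree, with a new edge whose length is
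$c(S)=0$. All other lengths are positive. By Lemma \ref{lem:flow}, every
$c'$ close to $c$ such that $c'(S)=-c'(S')>0$ is the exit vector of an
immersion of this tree.

We also need a summation formula, similar to the one behind
\cite[Theorem 2]{KTW}. Attach an arbitrary point $\gamma(v)$ of the plane to
each vertex $v$ of a tree, and an arbitrary number $d_i$ to each end $i$.
With the convention $\gamma(i^+)_{j(i)}=d_i$, we have
\begin{equation}\label{eq:green}
\sum_{i\in I}d_i=\sum_{\text{all edges }e}
\bigl[\gamma(e^+)_{j(e)}-\gamma(e^-)_{j(e)}\bigr],
\end{equation}
because a vertex $v$ contributes
$\pm(\gamma(v)_1+\gamma(v)_2+\gamma(v)_3)=0$ to the right side.

\section{Inflation and rigidity\label{sec:inflation}}

The \emph{puzzle} of $\mu\in\M$ is formed by translating the components of
the complement of its support away from each other. The translation vector
is a locally constant function $g=g^\mu$ on this complement. It jumps by
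$mw_{j+1}=m(u_j-u_{j-1})$ when an edge of type $j$ and multiplicity $m$ is
crossed in the direction of increasing $x_j$. The balance condition makes
this rule consistent. We normalize $g$ so that it equals $\omega(\mu)u_{j-1}$
on the unbounded region between the rays of types $j-1$ and $j$, and we set
\[
G^\mu_j(c)=\sum_{c'<c}\mu^{(j)}(c')-\frac{\omega(\mu)}3 .
\]
The following property is immediate from the rule for jumps.
\begin{enumerate}
\item[($\dagger$)] Move in the direction $w_j$ along a line $x_j=c$ that
contains no edge of $\mu$. Then the coordinate $g_j$ changes only on
crossing an edge of type $j+1$, where it increases by the multiplicity of
that edge. Its final value is $G_j^\mu(c)$.
\end{enumerate}
If $\nu$ is the honeycomb of an immersed forest with exit vector $c$, then
there are $3\omega(\nu)$ ends, so
\begin{equation}\label{eq:sigmaG}
\Sigma_\nu(\mu)=\sum_{i\in I}G^\mu_{j(i)}(c_i).
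\end{equation}
Two placed trees are \emph{in general position} if no edge of one has the
same type and constant coordinate as an edge of the other. In this case, no
vertex of either lies on the other.

\begin{lem}\label{lem:crossing}
Let $\nu$ be the honeycomb of an immersed tree $T$, and let $\mu\in\M$.
\begin{enumerate}
\item If $\mu$ comes from an immersed tree $T'$ in general position with
$T$, then $\Sigma_\nu(\mu)$ is the number of crossings of an edge of $T$, of
some type $j$, with an edge of $T'$ of type $j+1$.
\item If $x$ is in the support of $\nu$ and is not a branch point of
$\mu+\nu$, then $\Sigma_\nu(\mu)\ge-\mu(x)$. The inequality is strict if an
edge of $T$ of type $j$ and a segment of type $j+1$ in the support of $\mu$
cross at a point interior to both.
\end{enumerate}
\end{lem}

\begin{proof}
We apply (\ref{eq:green}) with $d_i=G^\mu_{j(i)}(c_i)$, so that its left
side is $\Sigma_\nu(\mu)$. Part (1) follows from ($\dagger$) if we take
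$\gamma(v)=g(f(v))$, where $f$ is the immersion of $T$.

For (2), choose a point of $T$ that is mapped to $x$, and travel through $T$
away from this point. At a vertex $v$, both directions of departure make an
angle of $60^\circ$ with the direction of arrival. Therefore a small step
from $f(v)$ to the right, perpendicular to the direction of arrival, leads
to a point $v'$ that is on the traveler's right for all three edges. Set
$\gamma(v)=g(v')$.

Consider an edge of type $j$ in the line $x_j=c$, and let $\eta>0$ be small.
If the edge does not contain the starting point, its term in
(\ref{eq:green}) is the increment of $g_j$, in the direction $w_j$, along
the line $x_j=c\pm\eta$ on the traveler's right. (For an end, this line is
$x_j=c-\eta$, and $G_j^\mu(c-\eta)=G_j^\mu(c)$.) The term is nonnegative by
($\dagger$). For the edge that contains the starting point, we follow
$x_j=c+\eta$ as far as $x$, cross to $x_j=c-\eta$, and continue. Here $g_j$
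decreases only once, by $\mu(x)$. Finally, a crossing as in the statement
adds a positive jump to one of the terms.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\nu,\nu_1,\nu_2$ be tree honeycombs such that
$\Sigma_\nu(\nu)=\Sigma_{\nu_1}(\nu_1)=\Sigma_{\nu_2}(\nu_2)=-1$, and let
$\alpha,\beta\in\M$.
\begin{enumerate}
\item If $\alpha+\beta$ has the exit data of a multiple of $\nu$, then
$\alpha=-\Sigma_\nu(\alpha)\nu$. In particular, the positive multiples of
$\nu$ are rigid and extreme.
\item If $\nu_1\ne\nu_2$, then $\Sigma_{\nu_2}(\nu_1)\ge0$.
\item If $\Sigma_{\nu_2}(\nu_1)=0$ and $\alpha+\beta$ has the exit data of
$m_1\nu_1+m_2\nu_2$, where $m_1,m_2\ge0$, then $\alpha=a_1\nu_1+a_2\nu_2$
with $a_1=-\Sigma_\alpha(\nu_1)\ge0$ and $a_2=-\Sigma_{\nu_2}(\alpha)\ge0$.
In particular, $m_1\nu_1+m_2\nu_2$ is rigid.
\end{enumerate}
\end{prop}

\begin{proof}
The linear map $R_\nu\mu=\mu+\Sigma_\nu(\mu)\nu$ sends $\M$ into $\M$.
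Indeed, let $t\ge0$ be the largest number for which $\mu-t\nu\in\M$. Then
$\mu-t\nu$ vanishes on a segment in the support of $\nu$, so
$\Sigma_\nu(\mu-t\nu)\ge0$ by Lemma \ref{lem:crossing}(2). Since
$R_\nu\nu=0$, we get $R_\nu\mu=R_\nu(\mu-t\nu)\in\M$. Note also that the
exit data of $\mu$ determine those of $R_\nu\mu$.

In (1), $R_\nu\alpha+R_\nu\beta$ has weight zero, and hence $R_\nu\alpha=0$.
If $\Sigma_{\nu_2}(\nu_1)<0$, then $\nu_1$ is the sum of $R_{\nu_2}\nu_1$
and a positive multiple of $\nu_2$. By (1), $\nu_2=t\nu_1$ for some $t>0$,
and $\Sigma_{\nu_2}(\nu_2)=-1$ gives $t=1$. This proves (2). In (3),
$R_{\nu_1}R_{\nu_2}$ annihilates both $\nu_1$ and $\nu_2$, so it annihilates
$\alpha$ as before. Thus $\alpha=a_1\nu_1+a_2\nu_2$, and the formulas for
the coefficients follow by bilinearity. The coefficients are nonnegative
because $R_{\nu_2}\alpha=a_1\nu_1$ and
$R_{\nu_1}\alpha=a_2(\nu_2+\Sigma_{\nu_1}(\nu_2)\nu_1)$ belong to $\M$.
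\end{proof}

\section{Degeneration\label{sec:degeneration}}

We recall the duality between honeycombs and hives (see \cite{kt}) in the
form of a Legendre transform. After a clockwise rotation by $30^\circ$, the
jump of $g^\mu$ across an edge is the multiplicity times the unit normal.
The rotated field is thus the gradient of a convex piecewise affine
function. The Legendre transform $h_\mu$ of this function is defined on an
equilateral triangle $\Delta$ of side $\omega=\omega(\mu)$ that depends only
on $\omega$. We normalize $h_\mu$ to vanish at a fixed corner, and we call
the maximal polygons on which it is affine its \emph{cells}.

The map $\mu\mapsto h_\mu$ is a bijection from the honeycombs of weight
$\omega$ onto the \emph{hives}, that is, the normalized convex piecewise
affine functions on $\Delta$ whose cells have sides parallel to those of
$\Delta$. The hives form a convex cone. The cells of $h_\mu$ correspond to
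the branch points of $\mu$, and the side lengths of a cell are the
multiplicities of the edges at that branch point. On the $j$th side of
$\Delta$, the slope of $h_\mu$ is $c\sqrt3/2$ along an interval of length
$\mu^{(j)}(c)$.

Fix now a rigid tree honeycomb $\nu$ with $N$ rays, given by an immersion of
a tree $T$ with exit vector $c^*$. We identify with $\R^N$ the space of
vectors in $\R^I$ that take equal values at ends mapped into the same ray of
$\nu$. Let $C\subset H\cap\R^N$ be the polyhedral cone defined by the
inequalities $\ell_e\ge0$ for the bounded edges of $T$, and $c_k\le c_i$ for
ends of equal type with $c^*_k<c^*_i$. These inequalities are strict at
$c^*$, so $C$ has dimension $N-1$ and $c^*$ is in its relative interior. For
$c\in C$, let $\nu_c$ be the honeycomb of the corresponding placement of
$T$, and let $h_c$ be its hive. The next proof borrows two ideas from
\cite{BL}: the convexity argument of Lemma 3.3 and the three conditions that
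preserve a unit edge in Theorem 5.1 of that paper.

\begin{lem}\label{lem:facet}
Each $\nu_c$, $c\in C$, is rigid. If $\omega(\nu)\ge3$, there is a facet of
$C$ such that $\nu_c$ has an edge of multiplicity $1$ for all $c$ in its
relative interior.
\end{lem}

\begin{proof}
The boundary values of $h_c$ depend linearly on $c\in C$. Let $h$ be any
hive with the same boundary values as $h_c$. For small $\varepsilon>0$ we
have $c^*-\varepsilon c\in C$, and the rigidity of $\nu$ gives
\[
\varepsilon h+h_{c^*-\varepsilon c}=h_{c^*}.
\]
This determines $h$, so $\nu_c$ is rigid. Uniqueness implies in turn that
$h_c$ depends linearly on $c\in C$. Since both summands above are convex,
$h_c$ is affine on every cell of $h_{c^*}$.

By Proposition \ref{prop:quoted}, some cell $Q$ of $h_{c^*}$ has a side $s$
of length $1$. Consider the jump in the slope of $h_c$ across $s$ at its
midpoint, and the jumps in the slope of $h_c$ along the line containing $s$
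at the two endpoints of $s$. Omit those that would involve points outside
$\Delta$. These are at most three linear functions of $c$, nonnegative on
$C$ and positive at $c^*$. When they are all positive, $s$ is a side of the
cell of $h_c$ containing $Q$, so $\nu_c$ has an edge of multiplicity $1$.

Each of these functions vanishes identically on at most one facet, so it
suffices to show that $C$ has at least four facets. If both $c$ and $-c$ are
in $C$, then $c_i$ depends only on the type of $i$. The largest subspace
contained in $C$ thus has dimension at most $2$, and $C$ has at least $N-3$
facets. By (\ref{eq:square}) and the Cauchy--Schwarz inequality,
$9\omega^2\le N(\omega^2+2)$, where $\omega=\omega(\nu)$. Hence $N\ge7$ when
$\omega\ge3$.
\end{proof}

\begin{thm}\label{thm:degeneration}
Let $\nu$ be a rigid tree honeycomb with $\omega(\nu)\ge2$. There are rigid
tree honeycombs $\nu_1,\nu_2$, with $\Sigma_{\nu_2}(\nu_1)=0$ and
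$\sigma=\Sigma_{\nu_1}(\nu_2)>0$, such that $\nu$ has the exit pattern of
$\nu_1+\sigma\nu_2$ or of $\sigma\nu_1+\nu_2$.
\end{thm}

\begin{proof}
If $\omega(\nu)=2$, the pattern is $1,1|1,1|1,1$ by (\ref{eq:square}). We
take for $\nu_1$ and $\nu_2$ the tree honeycombs of weight $1$ with branch
points $(1,1,-2)$ and $(0,0,0)$, respectively.

Let $\omega(\nu)\ge3$, and take the facet provided by Lemma \ref{lem:facet}.
Its orthogonal complement $\Lambda$ in $\R^N$ is a plane. Choose $c$ in the
relative interior of the facet so that each of the finitely many functionals
$c(S)$ and $c_i-c_k$ vanishes at $c$ only if it vanishes on the whole facet.
By cutting, write $\mu=\nu_c$ as a sum of tree honeycombs. They are rigid
because $\mu$ is. If $S$ is the set of ends of one of them, then $c(S)=0$.
Thus $\Lambda$ contains the vector $[S]\in\R^N$ that counts the elements of
$S$ in each ray of $\nu$. The exit data of the summand are obtained from
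$[S]$ by adding the entries for those rays that have merged at $c$.

By Propositions \ref{prop:quoted} and \ref{prop:rigid}(1), the exit data of
a rigid tree honeycomb are not a nonnegative combination of the exit data of
other rigid tree honeycombs. Since exit data are nonnegative and
$\dim\Lambda=2$, there are at most two distinct summands.

Suppose that two rays have merged. The difference of the corresponding basis
vectors is then in $\Lambda$, and it is annihilated when entries are added.
The exit data of the summands lie on a line, so all summands are equal. As
$\mu$ has an edge of multiplicity $1$, there is just one summand, and
$\Sigma_\mu(\mu)=-1=\Sigma_\nu(\nu)$. This is impossible because merging
rays strictly decreases (\ref{eq:square}).

Thus $\mu$ has the exit pattern of $\nu$. Since $c$ is on the boundary of
$C$, some $\ell_e$ vanishes, and there are at least two summands. The edge
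of multiplicity $1$ now shows that
\[
\mu=m_1\nu_1+m_2\nu_2,\qquad \nu_1\ne\nu_2,\qquad \{m_1,m_2\}=\{1,m\}
\]
for some integer $m\ge1$. The equation $\Sigma_\mu(\mu)=-1$ becomes
\begin{equation}\label{eq:m}
\Sigma_{\nu_1}(\nu_2)+\Sigma_{\nu_2}(\nu_1)=m.
\end{equation}

It remains to see that one of these terms is zero. Let $S_1$ and $S_2$ be
the sets of ends of one copy of $\nu_1$ and of $\nu_2$, and let $c'$ be a
point close to $c$ in the relative interior of $C$. The vectors $[S_1]$ and
$[S_2]$ span $\Lambda$, and $m_1c'(S_1)+m_2c'(S_2)=0$. We may therefore
number the summands so that $c'(S_1)>0>c'(S_2)$. Lower all entries of
$c'|S_1$ by one constant, and raise all entries of $c'|S_2$ by another, so
as to make both sums zero. By Lemma \ref{lem:flow}, we obtain the exit
vectors of tree honeycombs $\nu_1'$ and $\nu_2'$ close to $\nu_1$ and
$\nu_2$. They share no ray with $\nu_{c'}$, and the shifts create no new
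terms in the sums (\ref{eq:sigma}) that appear below. Lemma
\ref{lem:crossing}(2), with $x$ far out on a ray, gives
\begin{align*}
0&\le\Sigma_{\nu_1'}(\nu_{c'})=\Sigma_{\nu_1}(\mu)
   =m_2\Sigma_{\nu_1}(\nu_2)-m_1,\\
0&\le\Sigma_{\nu_{c'}}(\nu_2')=\Sigma_\mu(\nu_2)
   =m_1\Sigma_{\nu_1}(\nu_2)-m_2.
\end{align*}
Hence $\Sigma_{\nu_1}(\nu_2)\ge m$. By (\ref{eq:m}) and Proposition
\ref{prop:rigid}(2), $\Sigma_{\nu_1}(\nu_2)=m$ and
$\Sigma_{\nu_2}(\nu_1)=0$.
\end{proof}

\section{Regeneration\label{sec:regeneration}}

Let $c^0\in\R^I$ be the exit vector of an immersed forest, let $d\in H$, and
set $c^t=c^0+td$. We look for an immersed tree with exit vector $c^t$. The
elements of $I$ keep their types throughout.

For $S\subset I$, let $\F(S)\subset\R^S$ consist of the exit vectors of all
immersed forests whose set of ends is $S$. This set is closed: there are
finitely many such forests and, by cutting, we may allow edges of length
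zero. Call a nonempty proper subset $S$ of $I$ \emph{separable} if
$c^0\in\F(S)\times\F(I\setminus S)$. For such $S$ and for $c\in\R^I$, set
\[
\Sigma(S;c)=\#\{(i,k)\in S\times(I\setminus S):j(i)=j(k),\ c_k<c_i\}
-\tfrac19|S|\,|I\setminus S|.
\]
If $c|S$ and $c|(I\setminus S)$ come from immersed forests with honeycombs
$\alpha$ and $\beta$, this number is $\Sigma_\alpha(\beta)$.

\begin{prop}\label{prop:nearest}
Suppose that every separable set $S$ satisfies $d(S)\ne0$, and that
$d(S)>0$ implies $\Sigma(S;c^t)>0$ for small $t>0$. Then $c^t$ is the exit
vector of an immersed tree for small $t>0$.
\end{prop}

\begin{proof}
Choose $r>0$ so that the open ball of radius $r$ about $c^0$ meets the
closed set $\F(S)\times\F(I\setminus S)$, $\varnothing\ne S\ne I$, only when
$S$ is separable. Fix a small $t>0$ with $2t\|d\|<r$. It suffices to show
that $c^t\in\F(I)$. Indeed, if a forest with exit vector $c^t$ were
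disconnected, the ends of one component would form a separable set $S$ with
$td(S)=c^t(S)=0$.

The exit vectors of the placements of a given forest form a subspace
$W\subset H$, defined by the vanishing of the sum over the ends of each
component. Since components can be translated independently, the placements
in which two components are not in general position form a finite union of
proper subspaces of $W$. Call $y\in H$ \emph{generic} if, for every forest
with set of ends $I$, the orthogonal projection of $y$ onto $W$ avoids these
subspaces. Generic points are dense in $H$. As $\F(I)$ is closed, we need
only show that it contains every generic $y$ sufficiently close to $c^t$.

Let $c$ be a point of $\F(I)$ nearest to such a point $y$, and suppose that
$c\ne y$. Note that $\|c-c^0\|\le2\|y-c^0\|<r$. Choose an immersed forest
with exit vector $c$. A neighborhood of $c$ in the corresponding space $W$
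lies in $\F(I)$, so $c$ is the projection of $y$ onto $W$. Hence the
components are in general position, and $y-c$ is constant on the ends of
each component. The set
\[
S=\{i\in I:y_i>c_i\}
\]
is nonempty and proper because $y-c\in H$, and so it is separable. We have
$y(S)>c(S)=0$. Since $y(S)$ is close to $td(S)\ne0$, it follows that
$d(S)>0$, and therefore $\Sigma(S;c^t)>0$.

Let $(i,k)$ be a pair counted in $\Sigma(S;c^t)$. Then $y_k<y_i$. This
forces $c_k\le c_i$, for otherwise exchanging the names of the ends $i$ and
$k$ would bring $c$ closer to $y$. General position excludes equality. Thus
$\Sigma(S;c)\ge\Sigma(S;c^t)>0$. By bilinearity, the forest has a component
with ends in $S$ and a component with ends in $I\setminus S$ whose
honeycombs $\alpha$ and $\beta$ satisfy $\Sigma_\alpha(\beta)>0$. By Lemma
\ref{lem:crossing}(1), an edge of some type $j$ of the first crosses an edge
of type $j+1$ of the second. Join them there. We can now raise the
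coordinate of one end of the first component, and lower that of one end of
the second by the same small amount, without leaving $\F(I)$. Since $y-c$ is
positive at the first end and nonpositive at the second, the distance to $y$
decreases. This is a contradiction.
\end{proof}

The hypothesis will be verified by means of the equation
\begin{equation}\label{eq:pell}
m_1^2+m_2^2-\sigma m_1m_2=1,
\end{equation}
in which $\sigma,m_1\ge1$ and $m_2\ge0$ are integers. Observe that
$m_2\le\sigma m_1$, because $m_2(\sigma m_1-m_2)=m_1^2-1$.

\begin{lem}\label{lem:arithmetic}
Let $(m_1,m_2)$ satisfy \emph{(\ref{eq:pell})}, and write it as a sum of two
nonzero pairs $(a_1,a_2)$ and $(b_1,b_2)$ of nonnegative integers. Set
\[
D=a_1m_2-a_2m_1,\qquad E=\sigma a_1b_2-a_1b_1-a_2b_2 .
\]
Then $D\ne0$, and $D>0$ implies $E>0$.
\end{lem}

\begin{proof}
We have $D\ne0$ since $m_1$ and $m_2$ are relatively prime. Also,
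$D=b_2m_1-b_1m_2$. If $D\ge1$, then $a_1\ge1$, and (\ref{eq:pell}) yields
\[
m_1m_2E=D(a_1m_1+b_2m_2)-a_1b_2\ge a_1^2+b_2^2-a_1b_2>0.\qedhere
\]
\end{proof}

One more lemma takes care of puzzles. Given $\rho\in\M$, consider the pairs
$(x,\gamma)$ such that $\gamma$ is in the convex hull of the values of
$g^\rho$ on the regions adjacent to the point $x$. The points $x+\gamma$
fill a white piece of the puzzle of $\rho$ as $x$ runs through a region, a
dark gray parallelogram (or half strip) as $x$ runs through an edge, and a
light gray piece when $x$ is a branch point. These pieces tile the plane,
and the same is true with $t\rho$ in place of $\rho$. In other words,
$(x,\gamma)\mapsto x+t\gamma$ is a piecewise affine homeomorphism onto the
plane for every $t>0$.

A honeycomb is \emph{compatible} with the puzzle if, in the interior of each
dark gray parallelogram, it has no branch points and its edges are parallel
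to sides of that parallelogram. We call it a \emph{lift} of $\mu$ to the
puzzle if, in addition, its restriction to the interior of each white piece
is the translate of the corresponding part of $\mu$.

\begin{lem}\label{lem:lift}
Suppose that the immersed forest with exit vector $c^0$ yields a rigid
honeycomb $\mu$, and that $\rho\in\M$ and $d\in H$ satisfy
\begin{equation}\label{eq:strip}
0\le d_i-G^\rho_{j(i)}(c^0_i)\le\rho^{(j(i))}(c^0_i),\qquad i\in I.
\end{equation}
If $c^t$ is the exit vector of a rigid tree honeycomb for some $t>0$, then a
rigid tree honeycomb with the same exit pattern is a lift of $\mu$ to the
puzzle of $\rho$.
\end{lem}

\begin{proof}
Draw the given immersed tree on the puzzle of $t\rho$, and write its points
as $z=x+t\gamma$. When $z$ moves with velocity $w_j$, the velocities of $x$
and $t\gamma$ are $(w_j,0)$ or $(0,w_j)$, and so $\gamma_j$ is constant. The
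only exception occurs inside a dark gray parallelogram with no side of type
$j$. There the velocities are $(-w_{j+1},-w_{j-1})$, and $\gamma_j$ strictly
increases. By (\ref{eq:strip}), far out on an end $i$ of type $j$ we have
$x_j=c_i^0$ and $\gamma_j=d_i$. Since $d(I)=0$, formula (\ref{eq:green})
shows that the exception never occurs along an edge of the tree.

Consequently, replacing $x+t\gamma$ by $x+s\gamma$ produces a placement of
the same tree with exit vector $c^s$. It is an immersion for $s>0$, and its
lengths are nonnegative for $s=0$. For $s=0$ its honeycomb is $\mu$, by
rigidity. Hence the honeycomb $\widehat\mu$ obtained for $s=1$ is the
translate of $\mu$ inside each white piece. For ends of equal type,
$c_k^0<c_i^0$ implies $d_k\le d_i$ by (\ref{eq:strip}), so the exit pattern
is the same for all $s>0$. Thus $\Sigma_{\widehat\mu}(\widehat\mu)=-1$ and
$\widehat\mu$ is rigid.

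Inside a dark gray parallelogram, $\widehat\mu$ has edges of the two
permitted types only. A branch point there would be a crossing of two edges
of the tree. Lemma \ref{lem:crossing}(2), applied at a point of multiplicity
$1$, would then give $\Sigma_{\widehat\mu}(\widehat\mu)>-1$. So there is no
such branch point.
\end{proof}

\begin{thm}\label{thm:overlay}
Let $\nu_1,\nu_2$ be rigid tree honeycombs with $\Sigma_{\nu_2}(\nu_1)=0$
and $\Sigma_{\nu_1}(\nu_2)=\sigma\ge1$, and let the integers $m_1\ge1$ and
$m_2\ge0$ satisfy \emph{(\ref{eq:pell})}. Then some rigid tree honeycomb has
the exit pattern of $\mu=m_1\nu_1+m_2\nu_2$ and is a lift of $\mu$ to the
puzzle of $\rho=(\sigma m_1-m_2)\nu_1+m_1\nu_2$.
\end{thm}

\begin{proof}
Let $c^0$ be the exit vector of the forest made of $m_1$ copies of an
immersed tree for $\nu_1$ and $m_2$ copies of one for $\nu_2$. Set
$d_i=G^\rho_{j(i)}(c_i^0)$. For $t>0$, the entries of $c^t$ of each type
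have the same order and the same ties as those of $c^0$. We have
$\Sigma_{\nu_1}(\rho)=m_2$ and $\Sigma_{\nu_2}(\rho)=-m_1$, so
$d(I)=\Sigma_\mu(\rho)=0$ by (\ref{eq:sigmaG}).

If $S$ is separable, Proposition \ref{prop:rigid}(3) shows that the
honeycombs belonging to $S$ and $I\setminus S$ are
$\alpha=a_1\nu_1+a_2\nu_2$ and $\beta=b_1\nu_1+b_2\nu_2$, with integer
coefficients as in Lemma \ref{lem:arithmetic}. Moreover,
\[
d(S)=\Sigma_\alpha(\rho)=D,\qquad\Sigma(S;c^t)=\Sigma_\alpha(\beta)=E.
\]
By Proposition \ref{prop:nearest}, $c^t$ is the exit vector of a tree
honeycomb for small $t>0$. This honeycomb has the exit pattern of $\mu$, and
$\Sigma_\mu(\mu)=-1$ by (\ref{eq:pell}). It is therefore rigid by
Proposition \ref{prop:rigid}(1). Since $\mu$ is rigid as well, Lemma
\ref{lem:lift} completes the proof.
\end{proof}

\begin{thm}\label{thm:split}
Let $\nu$ be a rigid tree honeycomb with a ray of multiplicity $\sigma$, and
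let the integers $m_1\ge1$ and $m_2\ge2$ satisfy \emph{(\ref{eq:pell})}. In
the exit pattern of $m_2\nu$, replace the entry $\sigma m_2$ for this ray by
the two entries $\sigma m_2-m_1$ and $m_1$, in this order. The result is the
exit pattern of a rigid tree honeycomb that is a lift of $m_2\nu$ to the
puzzle of $\rho=m_1\nu$.
\end{thm}

\begin{proof}
Let $c^0$ be the exit vector of $m_2$ copies of an immersed tree for $\nu$.
The given ray carries $\sigma m_2$ ends, and
$\sigma m_2-m_1=(m_2^2-1)/m_1>0$. Choose a set $J$ of $m_1$ of these ends.
Set $d_i=G^\rho_{j(i)}(c^0_i)+m_2$ for $i\in J$, and
$d_i=G^\rho_{j(i)}(c^0_i)$ otherwise. Then $d(I)=-m_1m_2+m_1m_2=0$,
condition (\ref{eq:strip}) holds because $m_2\le\sigma m_1$, and $c^t$ has
the required pattern for $t>0$.

If $S$ is separable, the honeycombs belonging to $S$ and $I\setminus S$ are
positive integer multiples $a_2\nu$ and $b_2\nu$, by Proposition
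\ref{prop:rigid}(1). Put $a_1=|J\cap S|$ and $b_1=|J\setminus S|$. Then
\[
d(S)=a_1m_2-a_2m_1=D,\qquad
\Sigma(S;c^t)=-a_2b_2+a_1(\sigma b_2-b_1)=E.
\]
Lemma \ref{lem:arithmetic} and Proposition \ref{prop:nearest} yield a tree
honeycomb $\tau$ with exit vector $c^t$. It is rigid because
$\Sigma_\tau(\tau)=-m_2^2+m_1(\sigma m_2-m_1)=-1$, and Lemma \ref{lem:lift}
applies.
\end{proof}

\begin{rem}
The statements in \cite{BL} use the sequence defined by $p_0=0$, $p_1=1$,
and $p_{n+1}=\sigma p_n-p_{n-1}$, whose consecutive terms satisfy
(\ref{eq:pell}). Theorem \ref{thm:overlay} with $(m_1,m_2)=(1,\sigma)$ has
$\rho=\nu_2$ and gives \cite[Theorem 4.11]{BL}. With
$(m_1,m_2)=(p_n,p_{n+1})$ it has $\rho=p_{n-1}\nu_1+p_n\nu_2$ and gives both
parts of \cite[Theorem 6.2]{BL}. (For $\sigma=1$ the sequence is periodic,
and that statement is meaningful only when these coefficients are
nonnegative.) The reversed pairs give \cite[Corollaries 4.12 and 6.5]{BL}.
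Theorem \ref{thm:split} with $(m_1,m_2)=(p_{n-1},p_n)$ gives both parts of
\cite[Theorem 6.8]{BL}, and with $(m_1,m_2)=(p_{n+1},p_n)$ it gives
\cite[Corollary 6.9]{BL}.
\end{rem}

\end{document}
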